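\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\calH}{{\mathcal H}}
\newcommand{\calK}{{\mathcal K}}
\newcommand{\calN}{{\mathcal N}}
\newcommand{\calR}{{\mathcal R}}
\newcommand{\ER}{\exists{\mathbb R}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\lev}{lev}

\title{The Complexity of Potential Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A sign pattern is potentially stable if some real matrix with those signs has all
of its eigenvalues in the open left half-plane.
We show that recognizing such patterns is complete for the existential theory of
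the reals, and that the same is true when only the zero entries are prescribed.
The stable matrices with a given sign pattern can have the homotopy type of any
basic open semialgebraic set defined over the integers.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

A real square matrix is \emph{stable} if its eigenvalues have negative real parts.
In economics and ecology often only the signs of the entries are known, and two
questions arise: must a matrix with these signs be stable, and can it be?
The first was studied by Quirk and Ruppert~\cite{QR} and answered by Jeffries, Klee,
and van den Driessche~\cite{JKD}, whose criterion can be tested in linear time~\cite{KD}.
The second is the problem of \emph{potential stability}.
It also dates from the 1960s~\cite{MQ}, and no comparable criterion has been found.
Known results include a sufficient condition in terms of nested principal
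minors~\cite{FF,JMOD}, several obstructions~\cite{Cav,JJ}, and classifications for
small trees and for stars~\cite{GL,JS}; see the survey~\cite{COD}.

Motivated by decentralized control, Belabbas~\cite{Bel} asked the same question for
\emph{zero patterns}, in which some entries must vanish and the rest are free.
He gave necessary conditions and sufficient conditions in terms of disjoint cycles
in the digraph of the pattern, and Kirkoryan and Belabbas~\cite{KB} settled the
case of symmetric patterns.
We determine the complexity of both problems.

The class $\ER$ consists of the decision problems that reduce in polynomial time to
deciding whether a system of polynomial equations and inequalities with integer
coefficients has a real solution. It contains NP.
Call a pattern \emph{thin} if it is irreducible, has at most nine nonzero positions in
each row and column, and some vertex of its digraph lies on every directed cycle.

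\begin{theorem}\label{T:one}
Deciding potential stability is $\ER$-complete, both for sign patterns and for zero
patterns. This remains true for thin patterns.
\end{theorem}

Blondel and Tsitsiklis~\cite{BT} proved that it is NP-hard to decide whether there is a
stable matrix with entries in given intervals. Their problem allows numerical bounds
on the entries, which a pattern cannot express.
To our knowledge, even NP-hardness was not known for either problem in
Theorem~\ref{T:one}.

Thus neither problem has a criterion that can be tested in polynomial time, unless
$\mathrm{P}=\mathrm{NP}$.
No list of efficiently checkable obstructions is complete, unless
$\mathrm{NP}=\mathrm{coNP}$, and no list of efficiently checkable sufficient
conditions is complete, unless $\mathrm{NP}=\ER$.
Our construction also has consequences that need no hypothesis.

\begin{theorem}\label{T:two}
\leavevmode
\begin{enumerate}
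\item Let $V\subset\R^d$ be defined by finitely many strict polynomial inequalities
 with integer coefficients. There is a thin sign pattern whose stable matrices form a
 space homotopy equivalent to $V$.
\item There is a constant $\epsilon>0$ such that, for infinitely many $n$, some thin
 sign pattern of order $n$ is potentially stable, but each of its stable integer
 matrices has an entry of absolute value at least $2^{2^{n^\epsilon}}$.
\end{enumerate}
\end{theorem}

Section~\ref{S:defs} fixes notation and recalls what we need about stable
polynomials and point configurations.
In Section~\ref{S:small} two small networks show how stability constrains a pattern
that prescribes no signs.
Both theorems are proved in Section~\ref{S:main}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Networks, stable polynomials and order types}\label{S:defs}

A \emph{sign pattern} of order $n$ is an $n\times n$ array with entries in
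$\{+,-,0\}$. Its matrices are the real matrices whose entries have exactly these signs.
A \emph{zero pattern} has entries in $\{*,0\}$, and its matrices are the real matrices
that vanish wherever it has a $0$.
A pattern is \emph{potentially stable} if one of its matrices is stable.
Stability is an open condition, so requiring the entries marked $*$ to be nonzero would
give the same notion.

A \emph{network} $\calN$ is a finite acyclic digraph without multiple edges, with a
vertex $\alpha$ having no incoming edges and a vertex $\omega$ having no outgoing edges.
Its other vertices are \emph{inner}.
A \emph{weighting} $x$ assigns a real number to each edge.
The \emph{length} of a directed path is its number of edges, and its \emph{weight} is
the product of their weights.
Write $c_k(x)$ for the total weight of the paths of length $k$ from $\alpha$ to $\omega$.

Suppose that $\calN$ has $n-1$ inner vertices.
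Negate the weights of the edges into $\omega$, identify $\omega$ with $\alpha$, and let
$A(x)$ be the weighted adjacency matrix of the resulting digraph.
Every cycle passes through the identified vertex, so no two cycles are disjoint.
The expansion of the determinant by disjoint cycles therefore gives
\begin{equation}\label{Eq:char}
  \det(sI-A(x))\ =\ s^n+c_1(x)s^{n-1}+\dotsb+c_n(x)\,.
\end{equation}
As $x$ varies, $A(x)$ runs over the matrices of a zero pattern.
If each edge is given a sign that its weight must have, we obtain a sign pattern.

\begin{example}\label{Ex:three}
The network with two inner vertices and all six possible edges has
\[
  A(x)\ =\ \begin{pmatrix}-x_1&x_2&x_4\\-x_3&0&x_5\\-x_6&0&0\end{pmatrix},
  \qquad
  c_1=x_1,\quad c_2=x_2x_3+x_4x_6,\quad c_3=x_2x_5x_6\,.
\]
If $x_4$ is negative and the other weights are positive, then every cubic with
$c_1,c_3>0$ occurs.
Two paths of equal length and opposite sign have made $c_2$ a free parameter.
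We will use this in the following form:
\begin{equation}\label{Eq:pair}
  (y,y')\ \longmapsto\ \bigl(y-y',\ \min(y,y')\bigr)
\end{equation}
is a homeomorphism from $\R_{>0}^2$ to $\R\times\R_{>0}$.
\end{example}

Let $\calH_n$ be the set of $c\in\R^n$ for which all roots of
$s^n+c_1s^{n-1}+\dotsb+c_n$ have negative real part, and put $c_0=1$.
Moving each root along a segment to $-1$ shows that $\calH_n$ is contractible.

\begin{proposition}\label{P:stable}
\leavevmode
\begin{enumerate}
\item If $c\in\calH_n$, then every $c_k$ is positive, and for even integers
 $0\leq k<l$ and $e>0$ with $l+e\leq n$ we have
 \[
   c_{l+e}/c_{k+e}\ <\ c_l/c_k\,.
 \]
\item If every $c_k$ is positive and $c_k^2>4c_{k-1}c_{k+1}$ for $0<k<n$, then
 $c\in\calH_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Positivity in (1) follows by factoring over $\R$.
The roots of $\sum c_kz^k$ also lie in the left half-plane, so by the Hermite--Biehler
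theorem~\cite[Ch.~XV]{Gan} the polynomial $\sum c_{2i}z^i$ has only real roots.
Newton's inequalities then show that $c_{k+2}/c_k$ is strictly decreasing in even $k$.
Multiplying consecutive ratios gives $c_{l+e}/c_l<c_{k+e}/c_k$.
Under the hypothesis of (2) all roots are real, by a theorem of
Hutchinson~\cite{Hut} (see also~\cite{Kur}), and hence negative.
\end{proof}

An \emph{orientation} on $N\geq3$ points is an alternating function $\chi$ from triples
of distinct elements of $\{1,\dotsc,N\}$ to $\{\pm1\}$, normalized by $\chi(1,2,3)=1$.
Vectors $p_1,\dotsc,p_N\in\R^3$ \emph{realize} $\chi$ if
$\sign\det(p_a,p_b,p_i)=\chi(a,b,i)$ for all such triples.
The \emph{realization space} $\calR(\chi)$ is the set of realizations in which
$p_1,p_2,p_3$ is the standard basis.
Points $P_1,\dotsc,P_N\in\R^2$ have \emph{order type} $\chi$ if the vectors $(1,P_i)$
realize $\chi$.

\begin{theorem}\label{T:Mnev}
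\leavevmode
\begin{enumerate}
\item Deciding whether an orientation is realizable is $\ER$-complete.
\item Every set $V$ as in Theorem~$\ref{T:two}$ is homotopy equivalent to
 $\calR(\chi)$ for some orientation $\chi$.
\item There is a constant $\epsilon_0>0$ such that, for all large $N$, there is an
 order type of $N$ points in the plane for which every configuration in $\Z^2$ of that
 order type has a coordinate of absolute value at least $2^{2^{\epsilon_0N}}$.
\end{enumerate}
\end{theorem}

The first two statements are Mn\"ev's universality theorem for uniform oriented
matroids of rank three~\cite{Mnev}; see also~\cite{Shor}, \cite[\S8.6]{BLSWZ},
and~\cite{Mat}.
The third is due to Goodman, Pollack, and Sturmfels~\cite{GPS}.

Path weights express inner products more readily than determinants, so we restate
realizability.
Given $\chi$, form a matrix $S$ with entries $\pm1$, with $N$ rows and $J=2N(N-1)$ columns.
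It has a column $j$ for each pair $a<b$ and each choice of signs $\sigma,\sigma'$, namely
\[
  S_{aj}=\sigma,\qquad S_{bj}=\sigma',\qquad
  S_{ij}=\chi(a,b,i)\quad\mbox{for } i\neq a,b\,.
\]

\begin{lemma}\label{L:inner}
Vectors $p_1,\dotsc,p_N\in\R^3$ realize $\chi$ or $-\chi$ if and only if there are
$q_1,\dotsc,q_J\in\R^3$ with
\begin{equation}\label{Eq:inner}
  S_{ij}\,\langle p_i,q_j\rangle\ >\ 0\qquad\mbox{for all } i,j\,.
\end{equation}
\end{lemma}

\begin{proof}
If the $p_i$ realize $\pm\chi$, take for $q_j$ a small perturbation of
$\pm p_a\times p_b$ having the required signs on $p_a$ and $p_b$.

Conversely, assume~\eqref{Eq:inner}, fix $a<b$, and consider the four vectors $q_j$
belonging to this pair.
For $i\neq a,b$, they and their negatives take all eight combinations of signs on
$p_a,p_b,p_i$, so these three vectors are linearly independent.
The four points $(\langle p_a,q_j\rangle,\langle p_b,q_j\rangle)$ lie in the four open
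quadrants, so some convex combination $q$ of the $q_j$ is orthogonal to $p_a$ and $p_b$.
Then $q$ is a multiple of $p_a\times p_b$, and $\chi(a,b,i)\langle p_i,q\rangle>0$ for
all $i\neq a,b$.
Hence the symmetric function $\chi(a,b,i)\sign\det(p_a,p_b,p_i)$ takes the same value
on any two triples with two common elements, and so it is constant.
\end{proof}

Since the $-p_i$ realize $\chi$ when the $p_i$ realize $-\chi$, the
system~\eqref{Eq:inner} is solvable exactly when $\chi$ is realizable.
This link between realizability and sign matrices of rank three is known; it underlies
the hardness results in~\cite{BFGJK,BK}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Two small networks}\label{S:small}

We build networks by attaching paths to a small digraph.
An \emph{entry} at a vertex $v$ is a path from $\alpha$ to $v$, and an \emph{exit} at $v$
is a path from $v$ to $\omega$, in each case through new vertices that meet no other edges.
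For a vertex $v$ and an exit $f$, let $T(v,f)$ be the total weight of the paths from $v$
to $\omega$ that end with $f$.

When no signs are prescribed, all weights may be taken positive, and then positivity of
the coefficients is no constraint.
Any further obstruction must come from their sizes. This is the kind of argument used
for particular patterns in~\cite{Cav}.

\begin{example}\label{Ex:bowtie}
Take one vertex with entries of lengths $2,4$ and weights $y_1,y_2$, and exits of
lengths $2,6$ and weights $z_1,z_2$. Then
\[
  c_4=y_1z_1,\qquad c_6=y_2z_1,\qquad c_8=y_1z_2,\qquad c_{10}=y_2z_2\,.
\]
These can all be positive, but then $c_{10}/c_6=c_8/c_4$.
By Proposition~\ref{P:stable}(1), no stable polynomial of any degree has these four
coefficients.
\end{example}

The same inequality can force a negative weight.
The \emph{diamond} has vertices $u,u_+,u_-,u_0$, the four edges $u\to u_\pm$ and
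$u_\pm\to u_0$, and exits $f_+,f_-,f_0$ at $u_+,u_-,u_0$, respectively.

\begin{lemma}\label{L:diamond}
Suppose that in a weighting of the diamond both ratios
$\mu_\pm=T(u_\pm,f_0)/T(u_\pm,f_\pm)$ are defined and positive, that $T(u,f_+)\neq0$,
and that $T(u,f_0)/T(u,f_+)<\mu_+$.
Then $T(u,f_+)\,T(u,f_-)<0$.
\end{lemma}

\begin{proof}
Sorting paths by their first edge gives
$T(u,f_0)=\mu_+T(u,f_+)+\mu_-T(u,f_-)$. Divide by $T(u,f_+)$.
\end{proof}

The last hypothesis can be met with as much room as we like.
For $0<\delta<1$, give the edge $u_-\to u_0$ weight $\delta-1$, the exit $f_-$ weight
$-1$, and the other edges and exits weight $1$. Then
\begin{equation}\label{Eq:diamond}
\begin{array}{lll}
  T(u_+,f_+)=1,\quad& T(u_+,f_0)=1,\\[2pt]
  T(u_-,f_-)=-1,& T(u_-,f_0)=\delta-1,\quad\\[2pt]
  T(u,f_\pm)=\pm1,& T(u,f_0)=\delta\,.
\end{array}
\end{equation}
Only $T(u,f_0)$ tends to zero with $\delta$.

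%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Universality of potential stability}\label{S:main}

We reduce the realizability of an orientation to each of the two problems.

\begin{remark}\label{R:member}
Both problems lie in $\ER$.
By Lyapunov's theorem, $A$ is stable if and only if there is a positive definite $X$
with $A^TX+XA$ negative definite.
After scaling $X$, this says that there are real square matrices $Y$ and $Z$ with
\[
  A^T(I+Y^TY)+(I+Y^TY)A+I+Z^TZ\ =\ 0\,.
\]
\end{remark}

The first subsection gives a general construction, and the other two apply it to sign
patterns and to zero patterns.

\subsection{Completing a network}\label{S:complete}

A network gives no stable matrix unless it has paths of every length, including one
through all of its vertices.
We supply these paths so that chosen coefficients are preserved and the others become free.

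\begin{proposition}\label{P:complete}
Let $\calN$ be a network with edge set $E$, and let $\calK$ be a nonempty set of lengths
of paths from $\alpha$ to $\omega$.
One can construct in polynomial time an integer $r$ and a network $\calN'$, whose edges
are a copy of $E$ together with \emph{new} edges of specified signs, with the following
properties.
The pattern of $\calN'$ is thin, of order $n>r\max\calK$.
Each weighting $x'$ of $\calN'$ induces a weighting $x\in\R^E$ of $\calN$, and
\begin{enumerate}
\item $c_{rk}(x')=c_k(x)$ for all $k\in\calK$, whatever the signs of the weights.
\item Let $W$ be the space of weightings $x'$ in which the new edges have their specified
 signs. On $W$, each edge of $E$ has the same sign in $x$ as in $x'$, and
 $x'\mapsto(x,c(x'))$ is the first component of a homeomorphism
 \[
   W\ \longrightarrow\
   \bigl\{(x,c)\in\R^E\times\R^n \mid c_1>0,\ c_n>0,\
      c_{rk}=c_k(x)\mbox{ for }k\in\calK\bigr\}\times\R_{>0}^{\,\nu}
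 \]
 for some $\nu$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first lower the degrees.
Let $h\geq1$ be least such that all in-degrees and out-degrees are at most $2^h$.
At each vertex with outgoing edges attach a binary tree directed away from it, with one
leaf for each outgoing edge and all leaves at depth $h$.
Do the same for incoming edges, with trees directed towards the vertex, and let each
edge of $E$ now join its two leaves.
The tree edges are new and positive.
An edge $e$ of $\calN$ has become a route of $r=2h+1$ edges, and we define $x_e$ to be
the weight of this route.
Paths from $\alpha$ to $\omega$ in the resulting network $\calN_1$ correspond to those
in $\calN$, with the same weights and $r$ times the length.
All in-degrees and out-degrees in $\calN_1$ are at most two.

List the inner vertices of $\calN_1$ as $v_1,\dotsc,v_m$ so that all edges point
forward. Put
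\[
   M\ =\ r\max\calK\qquad\mbox{and}\qquad L\ =\ (m+1)(M+1)+1\,.
\]
Add two paths of new positive edges, the \emph{spine}
\[
  \alpha=a_0\to a_1\to\dotsb\to a_L\rightsquigarrow v_1\rightsquigarrow\dotsb
  \rightsquigarrow v_m\rightsquigarrow b_0\to b_1\to\dotsb\to b_L
\]
and the \emph{tail} $w_L\to\dotsb\to w_1\to w_0=\omega$.
Each of the $m+1$ arrows $\rightsquigarrow$ is a \emph{detour}, a path of length $M+1$
through new vertices.
The spine reaches $b_0$ after $2L-1$ edges. There are now $4L-1$ inner vertices, so $n=4L$.

A \emph{rung} is a pair $(i,j)$ with $0\leq i,j\leq L$ and $-1\leq j-i\leq2$.
Its \emph{size} is $i+j+1$. It is positive if $j-i\in\{0,1\}$ and negative otherwise.
For each size from $2$ to $2L$ there are exactly two rungs, one of each sign.
For the sizes $1$ and $2L+1$ there is one rung, which is positive.
For every rung $(i,j)$, add the following new edges with its sign:
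\begin{itemize}
\item $a_i\to w_j$, if its size is at most $2L$ and does not lie in $r\calK$;
\item $b_i\to w_j$, if its size is at least $2$.
\end{itemize}
This is $\calN'$.
The spine, the edge $b_L\to w_L$, and the tail form a path through all vertices, and
every edge points forward along it.
So $\calN'$ is a network and its pattern is irreducible.
Out-degrees are at most six and in-degrees are at most nine, so the pattern is thin.

A path from $\alpha$ to $\omega$ first meets the tail by an edge of $\calN_1$, by a
rung edge from some $a_i$, or by a rung edge from some $b_i$. Accordingly,
\begin{equation}\label{Eq:split}
  \sum_{k} c_k(x')z^k\ =\ K(z)+P(z)+R(z)Q(z)\,.
\end{equation}
Here each polynomial sums weight times $z^{\text{length}}$ over a set of paths.
The paths of the first two kinds give $K$ and $P$, those from $\alpha$ to $b_0$ give
$R$, and those from $b_0$ to $\omega$ give $Q$.

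A path of the first kind that uses a spine edge contains a whole detour, and so does
every path to $b_0$.
Thus in degrees at most $M$ the product $RQ$ vanishes and $K$ counts only paths of
$\calN_1$.
The path using the rung edge $a_i\to w_j$ has length $i+j+1$, so $P$ has no terms with
degree in $r\calK$.
This proves (1).

Now let $x'\in W$. The tree edges are positive, so the edges of $E$ keep their signs,
and we may use $x$ in place of their weights as coordinates.
Fix $x$ and the weights of the trees, spine, and tail. This fixes $K$ and $R$.
The polynomial $K$ has degree at most $2L$ and no linear term.
The polynomial $R$ has degree $2L-1$ and positive leading coefficient, since the only
longest path to $b_0$ follows the spine.
Each rung edge lies on exactly one of the paths counted by $P$ or $Q$, and that path
uses no other rung edge.
By~\eqref{Eq:pair}, we may replace the weights of the rung edges, as coordinates, by some
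positive numbers together with the coefficients
\[
   P_k\quad(1\leq k\leq 2L,\ k\notin r\calK)
   \qquad\mbox{and}\qquad Q_k\quad(2\leq k\leq 2L+1)\,.
\]
These are subject only to $P_1>0$ and $Q_{2L+1}>0$.
By~\eqref{Eq:split}, the coefficients $c_{2L+1},\dotsc,c_{4L}$ are obtained from
$Q_2,\dotsc,Q_{2L+1}$ by a triangular linear map with positive diagonal, and $c_n$ is a
positive multiple of $Q_{2L+1}$.
Once $Q$ is fixed, each $c_k$ with $k\leq2L$ and $k\notin r\calK$ is $P_k$ plus a
constant, and $c_1=P_1$.
These changes of coordinates and their inverses depend continuously on the data we
fixed, which proves (2).
\end{proof}

\subsection{Sign patterns}\label{S:sign}

Let $\chi$ be an orientation and $S$ its matrix.
We construct a network $\calN$ with signed edges, starting from vertices
$\rho_1,\dotsc,\rho_N$, $\eta_1,\eta_2,\eta_3$, and $\kappa_1,\dotsc,\kappa_J$.
A \emph{link} between two vertices is a pair of paths of length two through new
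vertices, one with signs $+,+$ and the other with signs $-,+$.

Put a link from $\rho_i$ to $\eta_a$ for all $i\geq4$ and all $a$, and from $\eta_a$ to
$\kappa_j$ for all $a$ and $j$.
For $i\leq3$, put one positive path of length two from $\rho_i$ to $\eta_i$.
Attach at $\kappa_j$ an exit of length $j$ with positive edges.
Number the pairs $(i,j)$ by $e(i,j)\in\{1,\dotsc,NJ\}$. For each pair attach at $\rho_i$
an entry of length $e(i,j)J$, whose first edge has sign $S_{ij}$ and whose other edges
are positive. Write $y_{ij}$ for the weight of this first edge.

Given a weighting $x$ with these signs, let the $a$th coordinate of $p_i\in\R^3$ be the
total weight of the paths from $\rho_i$ to $\eta_a$, and let that of $q_j\in\R^3$ be the
total weight of the paths from $\eta_a$ to $\kappa_j$.
A path using entry number $e$ and the exit at $\kappa_j$ has length $eJ+4+j$, which
determines $e$ and $j$.
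So for $k_{ij}=e(i,j)J+4+j$ we have
\begin{equation}\label{Eq:coefficient}
   c_{k_{ij}}(x)\ =\ y_{ij}\,\pi_{ij}\,\langle p_i,q_j\rangle\,,
\end{equation}
where $\pi_{ij}$ is a product of weights of positive edges of the entry and the exit,
and involves none of the $y$'s.
Apply Proposition~\ref{P:complete} to $\calN$ with $\calK=\{k_{ij}\}$, and let
$\Sigma(\chi)$ be the resulting thin sign pattern.
It is constructed in time polynomial in $N$.

\begin{lemma}\label{L:homotopy}
The space of stable matrices of $\Sigma(\chi)$ is homotopy equivalent to $\calR(\chi)$.
For each such matrix, the vectors $p_1,\dotsc,p_N$ realize $\chi$.
\end{lemma}

\begin{proof}
By~\eqref{Eq:char} and Proposition~\ref{P:complete}(2), this space is the product of a
Euclidean space with the set of pairs $(x,c)$ in which $x$ has the prescribed signs,
$c\in\calH_n$, and $c_{rk_{ij}}=c_{k_{ij}}(x)$ for all $i,j$.
The $c_k$ are positive and $y_{ij}$ has sign $S_{ij}$, so~\eqref{Eq:coefficient}
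implies~\eqref{Eq:inner}.
Conversely, take any $c\in\calH_n$ and any weights other than the $y_{ij}$ for
which~\eqref{Eq:inner} holds.
Then~\eqref{Eq:coefficient} determines each $y_{ij}$ continuously and with the correct sign.

Apply~\eqref{Eq:pair} to the links. We find that the space of stable matrices is
homeomorphic to the product of a Euclidean space, the contractible space $\calH_n$, and
the set $U$ of solutions $(p,q)$ of~\eqref{Eq:inner} in which $p_1,p_2,p_3$ are positive
multiples of the standard basis vectors.
For these $\det(p_1,p_2,p_3)>0$, so by Lemma~\ref{L:inner} the image of $U$ under
$(p,q)\mapsto p$ consists of all realizations of $\chi$ of this form.
It is homeomorphic to $\calR(\chi)\times\R_{>0}^3$.
The inequalities~\eqref{Eq:inner} are strict and the fibers are convex.
A partition of unity therefore gives a continuous section, and $U$ deformation retracts
onto it along segments in the fibers.
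\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:two}$]
Statement (1) follows from Lemma~\ref{L:homotopy} and Theorem~\ref{T:Mnev}(2).

For (2), let $\chi$ be the order type in Theorem~\ref{T:Mnev}(3), so that $\Sigma(\chi)$
is potentially stable.
Suppose that it has a stable integer matrix whose entries have absolute value at most $H$.
The induced weights $x_e$ are integers bounded by $H^r$, so the $p_i$ are integer vectors
realizing $\chi$, with coordinates bounded by $H^{2r}$.
Let $\ell$ be the sum of $p_a\times p_b$ over the counterclockwise edges $(a,b)$ of the
convex hull of a planar configuration with order type $\chi$.
Each $\ell_i=\langle\ell,p_i\rangle$ is a positive integer, at most $6NH^{6r}$.
Choose two signed standard basis vectors $\xi,\xi'$ with $\det(\ell,\xi,\xi')>0$.
The points
\[
   \frac{\ell_1\dotsm\ell_N}{\ell_i}\,
   \bigl(\langle\xi,p_i\rangle,\langle\xi',p_i\rangle\bigr)\ \in\ \Z^2
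\]
have order type $\chi$. Hence $(6NH^{6r})^N\geq2^{2^{\epsilon_0N}}$.
As $r$ and $n$ are bounded by a polynomial in $N$, the statement follows.
\end{proof}

\subsection{Zero patterns}\label{S:zero}

Without prescribed signs, the factor $y_{ij}$ in~\eqref{Eq:coefficient} can absorb the
sign of $\langle p_i,q_j\rangle$.
So we let each entry contribute to two chosen coefficients. This forces two path sums
to have the same sign, and the diamond supplies a pair with opposite signs.

Start with the following vertices, arranged in levels:
\[
\begin{array}{c|c|c|c|c}
 \lev(v)&0&1&2&3\\ \hline
 v&\rho_1,\dotsc,\rho_N&\eta_1,\eta_2,\eta_3,\ u&\kappa_1,\dotsc,\kappa_J,\ u_+,u_-&u_0
\end{array}
\]
Take all edges $\rho_i\to\eta_a$, $\eta_a\to\kappa_j$, and $\rho_i\to u$, and the four
edges of the diamond. Each edge raises the level by one.
The exits are $f_+,f_-,f_0$ from the diamond and, for each pair $(i,j)$, an exit $f_{ij}$
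at $\kappa_j$.

Number the exits by $t=1,\dotsc,F$, with $f_+$ first, and label exit number $t$ by
$\lambda=t+Bt^2+B^2t^3$, where $B=3F^3+1$.
The digits in base $B$ of a sum of three labels are the first three power sums of the
three numbers $t$.
So a sum of three labels determines its terms, with their multiplicities.
Give the exit $f$ at a vertex $v$ the length $8\lambda_f-\lev(v)$.
Then for every vertex $v$ in the table, all paths counted by $T(v,f)$ have length
$8\lambda_f-\lev(v)$.

A \emph{tie} is one of the following triples $(v;f,f')$:
\begin{equation}\label{Eq:ties}
  (u_\pm;f_\pm,f_0)\,,\qquad
  (\kappa_j;f_{1j},f_{ij})\ \mbox{ for } i\geq2\,,\qquad
  (\rho_i;f_{ij},f_{S_{ij}})\,,
\end{equation}
where $f_{S_{ij}}$ is $f_+$ or $f_-$ according to the sign of $S_{ij}$.
No two ties have the same unordered pair of exits.
Put $\Delta=8\max_f\lambda_f$.
For each tie, attach at $v$ an entry of length
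$\Delta-4\lambda_f-4\lambda_{f'}+\lev(v)$.
Attach also one \emph{special} entry at $u$, of length
$\Delta-4\lambda_{f_+}-4\lambda_{f_0}+\lev(u)+2$.
This defines a network $\calN$.

\begin{lemma}\label{L:ties}
Let $x$ be any weighting of $\calN$.
If the entry of the tie $(v;f,f')$ has weight $y$, then
\begin{equation}\label{Eq:tie}
  c_{\Delta+4(\lambda_f-\lambda_{f'})}(x)=y\,T(v,f)
  \qquad\mbox{and}\qquad
  c_{\Delta-4(\lambda_f-\lambda_{f'})}(x)=y\,T(v,f')\,.
\end{equation}
If the special entry has weight $y_*$ and $d=4(\lambda_{f_0}-\lambda_{f_+})>0$, then
\begin{equation}\label{Eq:special}
  c_{\Delta-d+2}(x)=y_*\,T(u,f_+)
  \qquad\mbox{and}\qquad
  c_{\Delta+d+2}(x)=y_*\,T(u,f_0)\,.
\end{equation}
The indices occurring in~\eqref{Eq:tie} and~\eqref{Eq:special} are even and distinct.
\end{lemma}

\begin{proof}
A path through the entry of a tie with exits $g,g'$, leaving by an exit $g''$, has length
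$\Delta+4(2\lambda_{g''}-\lambda_g-\lambda_{g'})$.
If this equals $\Delta+4(\lambda_f-\lambda_{f'})$, then $\{g'',g'',f'\}=\{g,g',f\}$ as
multisets.
Since $g\neq g'$, we get $g''=f$ and $\{g,g'\}=\{f,f'\}$, which identifies both the exit
and the tie.
The same argument applies with $f$ and $f'$ exchanged.
All of these lengths are divisible by four.
Paths through the special entry have lengths congruent to $2$ modulo $4$, and their
lengths determine their exits.
\end{proof}

Let $\calK$ be the set of these indices.
Apply Proposition~\ref{P:complete} and forget all signs. This gives a thin zero pattern
$\Sigma_0(\chi)$ of some order $n$, constructed in time polynomial in $N$.

\begin{lemma}\label{L:zero}
The pattern $\Sigma_0(\chi)$ is potentially stable if and only if $\chi$ is realizable.
\end{lemma}

\begin{proof}
Suppose that a matrix of $\Sigma_0(\chi)$ is stable, and let $x$ be the induced
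weighting of $\calN$.
By Propositions~\ref{P:complete}(1) and~\ref{P:stable}(1), the numbers
in~\eqref{Eq:tie} and~\eqref{Eq:special} are positive. Hence
\begin{equation}\label{Eq:same}
   T(v,f)\,T(v,f')\ >\ 0\qquad\mbox{for every tie }(v;f,f')\,.
\end{equation}
The inequality of Proposition~\ref{P:stable}(1), with $k=r(\Delta-d)$, $l=r(\Delta+d)$,
and $e=2r$, gives
\[
  \frac{T(u,f_0)}{T(u,f_+)}\ =\ \frac{c_{\Delta+d+2}(x)}{c_{\Delta-d+2}(x)}
  \ <\ \frac{c_{\Delta+d}(x)}{c_{\Delta-d}(x)}\ =\ \frac{T(u_+,f_0)}{T(u_+,f_+)}\,.
\]
With~\eqref{Eq:same} for the ties at $u_\pm$, Lemma~\ref{L:diamond} shows that
$T(u,f_\pm)$ has sign $\pm\sigma$ for some $\sigma\in\{\pm1\}$.

Let $p_i$ and $q_j$ be the vectors of weights of the edges $\rho_i\to\eta_a$ and
$\eta_a\to\kappa_j$. Let $\theta_i$ be the weight of $\rho_i\to u$, and $z_{ij}$ that of
the exit $f_{ij}$. Then
\[
  T(\rho_i,f_{ij})=z_{ij}\langle p_i,q_j\rangle
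  \qquad\mbox{and}\qquad
  T(\rho_i,f_\pm)=\theta_i\,T(u,f_\pm)\,.
\]
The ties at $\kappa_j$ show that $z_{ij}$ has the sign of $z_{1j}$.
The ties at $\rho_i$ now give
$S_{ij}\langle\sigma\theta_ip_i,\,z_{1j}q_j\rangle>0$ for all $i,j$.
So~\eqref{Eq:inner} is solvable and $\chi$ is realizable.

Conversely, let $p,q$ solve~\eqref{Eq:inner}. Put
\[
   \varphi(k)\ =\ \Delta^2-(k-\Delta)^2\,,
\]
and let $\tau>1$.
Use the coordinates of $p$ and $q$ as the weights of the edges $\rho_i\to\eta_a$ and
$\eta_a\to\kappa_j$, take $\theta_i=z_{ij}=1$, and weight the diamond as
in~\eqref{Eq:diamond} with $\delta=\tau^{-8d}$.
Then~\eqref{Eq:same} holds.
The two indices $k,k'$ of a tie have sum $2\Delta$, so $\varphi(k)=\varphi(k')$.
Give its entry the weight $\tau^{\varphi(k)}\sign T(v,f)$, and give the special entry the
weight $\tau^{\varphi(\Delta-d+2)}$.
Since $\varphi(\Delta+d+2)-\varphi(\Delta-d+2)=-8d$, Lemma~\ref{L:ties} gives
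\[
   c_k(x)\ =\ \gamma_k\,\tau^{\varphi(k)}\qquad\mbox{for } k\in\calK\,,
\]
where each $\gamma_k$ is $1$, $1-\delta$, or some $|\langle p_i,q_j\rangle|$.
In particular, each $\gamma_k$ has a positive limit as $\tau\to\infty$.

For $0\leq l\leq n$, put $c_l=c_k(x)$ if $l=rk$ with $k\in\calK$, and
$c_l=\tau^{\varphi(l/r)}$ otherwise. Then $c_0=1$, all $c_l$ are positive, and
$c_l^2/(c_{l-1}c_{l+1})$ is $\tau^{2/r^2}$ times a factor with a positive limit.
For large $\tau$, Proposition~\ref{P:stable}(2) shows that $c\in\calH_n$.
By Proposition~\ref{P:complete}(2), $c$ is the coefficient vector of a matrix of
$\Sigma_0(\chi)$, and this matrix is stable.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:one}$]
Both problems are in $\ER$ by Remark~\ref{R:member}.
By Lemmas~\ref{L:homotopy} and~\ref{L:zero}, the maps $\chi\mapsto\Sigma(\chi)$ and
$\chi\mapsto\Sigma_0(\chi)$ reduce realizability to them in polynomial time, and both
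produce thin patterns.
Realizability is $\ER$-hard by Theorem~\ref{T:Mnev}(1).
\end{proof}

\begin{example}
Ringel~\cite{Ringel} found a simple arrangement of nine pseudolines that cannot be
straightened, because of Pappus's theorem. Let $\chi$ be its orientation.
The digraph of $\Sigma_0(\chi)$ is strongly connected and has a cycle of every length
from $1$ to $n$, so it satisfies the necessary conditions of~\cite{Bel}.
It has no stable matrix, since one would yield a counterexample to Pappus's theorem.

Suvorov~\cite{Suv} found an orientation $\chi$ with disconnected realization space.
For it, $\Sigma(\chi)$ has two stable matrices that are not joined by any path of
stable matrices with the same signs.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
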